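\documentclass[letterpaper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rd}{\mathcal{R}_\delta}
\newcommand{\dl}{\delta}
\newcommand{\kk}{\kappa}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\Dirac}{\boldsymbol{\delta}_0}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[An elementary approach to ILW below $L^2$]
{An elementary approach to the intermediate long wave equation in negative Sobolev spaces}
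\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q35, 37K10, 76B55}
\keywords{intermediate long wave equation; Benjamin-Ono equation; a priori bound; ill-posedness}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chapouto, Forlano, Li, Oh, and Pilod on the intermediate long wave equation in negative Sobolev spaces.
(i)~The a priori bound in $H^s$, $-\frac12<s<0$, is obtained from a quadratic minimization problem. Three test functions in its Euler-Lagrange equation take the place of the Lax pair theory behind the earlier proofs.
(ii)~Ill-posedness for $s<-\frac12$ is obtained from one convolution identity.
Each argument treats the line and the circle at once.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns real-valued solutions of the intermediate long wave equation (ILW) with depth $0<\dl<\infty$, posed on $\M=\R$ or $\T=\R/\Z$:
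\begin{align}
\begin{cases}
\dt u=\dx\big(D\coth(\dl D)u-\dl^{-1}u+u^2\big)\\
u|_{t=0}=u_0,
\end{cases}
\qquad D=-i\dx .
\label{ILW}
\end{align}
It models internal waves in a stratified fluid \cite{Joseph,KKD}, and its limit as $\dl\to\infty$ is the Benjamin-Ono equation (BO)
\begin{align*}
\dt u=\dx\big(|D|u+u^2\big).
\end{align*}

Every $u_0\in H^\infty(\M)$ gives rise to a unique global smooth solution of \eqref{ILW}, by which we mean a solution in $C^1(\R;H^k(\M))$ for all $k$; see \cite{ABFS}. Global well-posedness is known in $L^2(\M)$ \cite{IS,CLOP} and in $H^s(\T)$ for $s>-\frac12$ \cite{GL}. The role of $s=-\frac12$ as the threshold was established by Chapouto, Forlano, Li, Oh, and Pilod \cite[Theorem~1.1]{CFLOP}. Our purpose is to give a simpler proof of their result, in the following slightly sharper form.

\begin{theorem}\label{THM:1}
Let $\M=\R$ or $\T$, and let $0<\dl<\infty$.

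\smallskip\noindent
{\rm (i) (a priori bound).} For each $-\frac12<s<0$ there is a constant $C_s$, depending only on $s$, such that every smooth solution of \eqref{ILW} satisfies
\begin{align}
\|u(t)\|_{H^s}\le C_s^{|s|+1}e^{A|t|}\Big(1+2C_se^{A|t|}\|u_0\|_{H^s}\Big)^{\frac{2|s|}{1-2|s|}}\|u_0\|_{H^s}
\label{bound}
\end{align}
for all $t\in\R$, with $A=5\dl^{-2}$.

\smallskip\noindent
{\rm (ii) (ill-posedness).} Let $s<-\frac12$. Let $X$ be either $H^s(\M)$ or the set $H^s_\alpha(\T)$ of elements of $H^s(\T)$ with a given mean $\alpha\in\R$. Then \eqref{ILW} is ill-posed in $X$. More precisely, for each $t\ne0$ there are smooth solutions $u_n$ and $\widetilde u_n$, whose initial data lie in $X$ and converge in $X$ to the same limit, such that
\[
\lim_{n\to\infty}\|u_n(t)-\widetilde u_n(t)\|_{H^s}>0 .
\]
In particular, for no $T>0$ does the solution map extend continuously to a map from $X$ to $C([-T,T];H^s)$.
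\end{theorem}

The right-hand side of \eqref{bound} increases with $A$. Hence (i) contains the bound of \cite{CFLOP}, in which $A\sim\dl^{-2}(1+\dl^{-|s|-\frac12-\varepsilon})$. As in \cite{CFLOP}, the common limit in (ii) is $-2\pi\Dirac$ for $H^s(\M)$ and $\alpha+2\pi-2\pi\Dirac$ for $H^s_\alpha(\T)$, where $\Dirac$ is the Dirac mass at the origin.

We first compare our proof of (i) with the two known approaches. In \cite{CFLOP}, ILW is regarded as a perturbation of BO, and Gronwall's inequality is applied to a conserved quantity of BO. The construction of the Lax operator of BO, the estimates for its resolvent, the Poisson commutation relations, and the equivalence with the $H^s$-norm are all imported from Killip, Laurens, and Vi\c{s}an \cite{KLV}. Working on $\T$ with the same input, Gassot and Laurens \cite[Section~4]{GL} showed that the perturbation need only have a bounded symbol. The second approach, due to Harrop-Griffiths, Killip, and Vi\c{s}an \cite{HKV}, uses a Lax operator for ILW itself. It requires the conservation of an infinite series of traces and two-sided estimates for its first term. In return it gives a bound that is uniform in time, for $\dl$ bounded away from zero. We do not recover that improvement.

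We keep the perturbative scheme of \cite{CFLOP,GL}, but need none of the imported theory. Write \eqref{ILW} as
\begin{align}
\dt u=\dx\big(|D|u+u^2\big)-\dl^{-1}\dx u+\Rd u,
\qquad \Rd=\dx\big(D\coth(\dl D)-|D|\big).
\label{ILW2}
\end{align}
We study the minimum of
\[
\int_\M \cj f\,(D+\kk)f+u\big(|1+f|^2-1\big)\,dx
\]
over functions $f$ with nonnegative frequencies. Its size is found by completing the square, and its time derivative by freezing the minimizer. The main step, Lemma~\ref{LEM:key}, shows that only $\Rd u$ contributes to this derivative. It is proved by testing the equation for the minimizer against three functions. The only multilinear estimate in the paper, Lemma~\ref{LEM:form}, is an application of the Cauchy-Schwarz inequality.

For (ii) we use traveling waves that concentrate while their speed diverges, as was done for BO in \cite{BL,AH} and for ILW in \cite{CFLOP}. The waves are those of Joseph \cite{Joseph} and their periodic counterparts \cite{Miloh}. In \cite{CFLOP}, the former are quoted, and the latter are derived from them, following \cite{Miloh}, by Poisson summation, tabulated Fourier integrals, and the rearrangement of a double series. We never compute the waves in physical space. On the Fourier side they are given by the same formula in both geometries, and the addition formula for $\sinh$ shows that they solve the equation (Lemma~\ref{LEM:wave}).

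Two remarks close the introduction.

\begin{remark}\rm
(i) Up to sign, the minimum above is the known generating function of the conservation laws of BO. See \cite{GK,Sun,KLV}, and the introduction of \cite{KLV} for its earlier history. The minimizer is the gauge $m$ of \cite{KLV}, and Lemma~\ref{LEM:key} expresses the commutation of the generating function with translations and with the BO flow. Thus integrability is still the reason for the cancellation, and our contribution is its direct verification. Lemma~\ref{LEM:form} is a version of the Hilbert-Schmidt bound used by Talbut \cite{Talbut}. Recovering the $H^s$-norm by integration in $\kk$ is an idea taken from \cite{KVZ,KLV}.

\smallskip\noindent
(ii) Squaring the Fourier series of an elliptic function by elementary means is a classical device, found in Ramanujan \cite{Ram}. See \cite{LM} for related identities for cnoidal waves. The proof of Lemma~\ref{LEM:wave} is in this spirit.
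\end{remark}

\begin{remark}\rm
The proof of (i) uses only that $\Rd$ is a Fourier multiplier with bounded symbol that preserves real-valued functions. It therefore applies to smooth solutions of all the zeroth-order perturbations of BO considered in \cite{GL}, on $\R$ as well as on $\T$.
\end{remark}

\section{Notations}

Let $\ft\M=\R$ if $\M=\R$, and $\ft\M=2\pi\Z$ if $\M=\T$. Integrals and convolutions in frequency variables are taken over $\ft\M$, with Lebesgue measure on $\R$ and $2\pi$ times counting measure on $2\pi\Z$. With $\ft f(\xi)=\int_\M f(x)e^{-i\xi x}dx$, we then have in both cases
\[
\|f\|_{L^2}^2=\frac1{2\pi}\int|\ft f(\xi)|^2d\xi
\qquad\text{and}\qquad
\ft{fg}=\frac1{2\pi}\,\ft f*\ft g .
\]
A prime denotes $\dx$. We write $\Pi$ for the projection onto the frequencies $\xi\ge0$, and set $H^r_+=\Pi H^r$ and $L^2_+=\Pi L^2$. For $r\in\R$ and $\kk\ge1$, let
\[
\|f\|_{H^r}^2=\frac1{2\pi}\int(1+\xi^2)^{r}|\ft f(\xi)|^2d\xi,
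\qquad
\|f\|_{r,\kk}^2=\frac1{2\pi}\int(|\xi|+\kk)^{2r}|\ft f(\xi)|^2d\xi .
\]

In this section and the next, we fix $-\frac12<s<0$ and put $\theta=\frac12+s>0$. The norm $\|f\|_{s,\kk}$ decreases with $\kk$, and
\begin{align}
\|f\|_{s,\kk}\le\|f\|_{H^s}\le(2\kk)^{|s|}\|f\|_{s,\kk}.
\label{norms}
\end{align}
The symbol of $\Rd$ vanishes at $\xi=0$ and has modulus $2\xi^2/(e^{2\dl|\xi|}-1)$ elsewhere. Since $e^y-1\ge y^2/2$ for $y\ge0$, it follows that
\begin{align}
|\ft{\Rd f}(\xi)|\le\dl^{-2}|\ft f(\xi)|.
\label{R}
\end{align}

\begin{lemma}\label{LEM:form}
There is $K_s\ge1$ such that, for all $\kk\ge1$, $v\in H^\infty$, and $f,g\in H^{1/2}_+$,
\[
\bigg|\int_\M v\cj fg\,dx\bigg|\le K_s\kk^{-\theta}\|v\|_{s,\kk}\|f\|_{\frac12,\kk}\|g\|_{\frac12,\kk}.
\]
\end{lemma}

\begin{proof}
The integral equals $(2\pi)^{-2}\iint_{\xi,\eta\ge0}\ft v(\xi-\eta)\cj{\ft f(\xi)}\,\ft g(\eta)\,d\xi d\eta$. By the Cauchy-Schwarz inequality, it suffices to bound
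\[
\iint_{\xi,\eta\ge0}\frac{|\ft v(\xi-\eta)|^2}{(\xi+\kk)(\eta+\kk)}\,d\xi d\eta
=\int|\ft v(\zeta)|^2\int_{\rho\ge0}\frac{d\rho}{(\rho+\kk)(\rho+|\zeta|+\kk)}\,d\zeta
\]
by a multiple of $\kk^{-2\theta}\|v\|_{s,\kk}^2$. Here $\zeta=\xi-\eta$ and $\rho=\min(\xi,\eta)$. This bound follows from
\[
\rho+|\zeta|+\kk\ge(|\zeta|+\kk)^{-2s}(\rho+\kk)^{2\theta}
\qquad\text{and}\qquad
\int_{\rho\ge0}\frac{d\rho}{(\rho+\kk)^{1+2\theta}}\le\Big(2\pi+\frac1{2\theta}\Big)\kk^{-2\theta}.
\qedhere
\]
\end{proof}

\section{Global-in-time a priori bound}

\subsection{A minimization problem}

Given $\kk\ge1$, we call a real-valued $u\in H^\infty$ \emph{$\kk$-small} if
\[
K_s\kk^{-\theta}\|u\|_{s,\kk}\le\tfrac12 .
\]
Such a function is also $\tau$-small for every $\tau\ge\kk$. For $\kk$-small $u$, define
\[
J_\kk(u,f)=\|f\|_{\frac12,\kk}^2+\int_\M u\big(|1+f|^2-1\big)dx
\qquad\text{and}\qquad
\beta_\kk(u)=-\inf_{f\in H^{1/2}_+}J_\kk(u,f).
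\]

\begin{lemma}\label{LEM:min}
If $u$ is $\kk$-small, then $J_\kk(u,\cdot)$ has a unique minimizer $m$. It belongs to $H^\infty_+$ and solves
\begin{align}
(D+\kk)m+\Pi\big(u(1+m)\big)=0 .
\label{EL}
\end{align}
Moreover,
\begin{align}
\|m\|_{\frac12,\kk}\le2\|\Pi u\|_{-\frac12,\kk}
\qquad\text{and}\qquad
\tfrac23\|\Pi u\|_{-\frac12,\kk}^2\le\beta_\kk(u)\le2\|\Pi u\|_{-\frac12,\kk}^2 .
\label{size}
\end{align}
\end{lemma}

\begin{proof}
Give $H^{1/2}_+$ the inner product $\langle\cdot,\cdot\rangle$ associated with $\|\cdot\|_{\frac12,\kk}$, antilinear in the first entry. Set
\[
p=(D+\kk)^{-1}\Pi u\qquad\text{and}\qquad Sf=(D+\kk)^{-1}\Pi(uf).
\]
Then $\langle f,p\rangle=\int u\cj f\,dx$ and $\langle f,Sg\rangle=\int u\cj fg\,dx$. Thus $S$ is symmetric, $\|S\|\le\frac12$ by Lemma~\ref{LEM:form}, and
\[
J_\kk(u,f)=\langle f,(1+S)f\rangle+2\Re\langle f,p\rangle .
\]
Completing the square, we find
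\begin{align}
m=-(1+S)^{-1}p\qquad\text{and}\qquad\beta_\kk(u)=\langle p,(1+S)^{-1}p\rangle .
\label{m}
\end{align}
This gives \eqref{size}, since $\frac12\le1+S\le\frac32$ and $\|p\|_{\frac12,\kk}=\|\Pi u\|_{-\frac12,\kk}$. The relation $m=-p-Sm$ is \eqref{EL}. It also shows that $m\in H^\infty_+$, because $p\in H^\infty_+$ and $S$ maps $H^k_+$ into $H^{k+1}_+$ for every integer $k\ge0$.
\end{proof}

The next lemma contains all the cancellation that we need.

\begin{lemma}\label{LEM:key}
Let $u\in H^\infty$ be real-valued, let $m\in H^\infty_+$ solve \eqref{EL}, and put $w=|1+m|^2-1$. Then
\[
\int_\M w'u\,dx=0\qquad\text{and}\qquad\int_\M w'\big(|D|u+u^2\big)dx=0 .
\]
\end{lemma}

\begin{proof}
Let $N=1+m$ and $j=\Im(\cj Nm')$. Then $w,j\in H^\infty$, and
\[
\cj Nm'=\tfrac12w'+ij,\qquad j'=\Im(\cj Nm''),\qquad \cj Nm=w-\cj m .
\]
By \eqref{EL}, we have
\begin{align}
\int_\M\cj\varphi\,\big((D+\kk)m+uN\big)dx=0\qquad\text{for all }\varphi\in L^2_+ .
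\label{test}
\end{align}
By Plancherel's identity, $\int\cj\varphi\,(D+\kk)m\,dx$ is purely imaginary for $\varphi=m'$ and real for $\varphi=m''$. Taking the real part of \eqref{test} in the first case and the imaginary part in the second, we obtain
\begin{align}
\int_\M uw'dx=0\qquad\text{and}\qquad\int_\M uj'dx=0 .
\label{two}
\end{align}

The third test function is $\varphi=Nh$, where $h=2\Pi u'=u'+i|D|u$. It lies in $L^2_+$, since both factors have nonnegative frequencies. With this choice, \eqref{test} reads
\[
\int_\M\big(u'-i|D|u\big)\Big(j-\tfrac i2w'+\kk w-\kk\cj m+u+uw\Big)dx=0 .
\]
The term $\kk\cj m$ contributes nothing. Indeed, $\ft h(\xi)=0$ for $\xi\le0$ and $\ft m(-\xi)=0$ for $\xi>0$, so $\int hm\,dx=0$. Taking the real part of what remains gives
\[
\int_\M u'(j+\kk w+u)\,dx+\int_\M uu'w\,dx-\frac12\int_\M w'|D|u\,dx=0 .
\]
After integration by parts, the first integral vanishes by \eqref{two}, and the second equals $-\frac12\int w'u^2dx$. This proves the lemma.
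\end{proof}

\subsection{Proof of Theorem \ref{THM:1}\,(i)}

The theorem reduces to the following estimate, which we prove at the end of the section.

\begin{lemma}\label{LEM:growth}
Let $u$ be a smooth solution of \eqref{ILW} such that $u(t)$ is $\kk$-small for $0\le t\le T$. Then
\[
\|u(t)\|_{s,\kk}\le3e^{5t/\dl^2}\|u_0\|_{s,\kk}\qquad\text{for }0\le t\le T .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{THM:1}\,{\rm(i)}]
Since $u(-t,-x)$ also solves ILW, it is enough to prove \eqref{bound} at a time $T\ge0$. Set
\[
B=3e^{5T/\dl^2}\|u_0\|_{H^s},\qquad
\kk=(1+4K_sB)^{1/\theta},\qquad
y(t)=K_s\kk^{-\theta}\|u(t)\|_{s,\kk}.
\]
The function $y$ is continuous, and $y(0)\le\frac14$. If $y\le\frac12$ on $[0,T_0]\subset[0,T]$, then Lemma~\ref{LEM:growth} and \eqref{norms} give $\|u(t)\|_{s,\kk}\le B$, and hence $y\le\frac14$, on $[0,T_0]$. So $y$ never reaches $\frac12$ on $[0,T]$, and $\|u(T)\|_{s,\kk}\le B$. By \eqref{norms},
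\[
\|u(T)\|_{H^s}\le\sqrt2\,(1+4K_sB)^{\frac{2|s|}{1-2|s|}}B .
\]
This implies \eqref{bound} with $C_s=6K_s$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LEM:growth}]
Fix $\tau\ge\kk$. Let $m=m(t)$ be the minimizer of $J_\tau(u(t),\cdot)$, and let $w=2\Re m+|m|^2$. In \eqref{m}, $p$ and $S$ depend linearly and boundedly on $u\in H^s$. Hence $m\in C^1([0,T];H^{1/2}_+)$. Since $m$ is a critical point of $J_\tau(u,\cdot)$, the chain rule gives the first equality in
\[
\frac d{dt}\beta_\tau(u)=-\int_\M w\,\dt u\,dx=-\int_\M w\,\Rd u\,dx .
\]
The second follows from \eqref{ILW2} and Lemma~\ref{LEM:key}. We apply the Cauchy-Schwarz inequality to the term $2\Re m$ of $w$, and Lemma~\ref{LEM:form} to the term $|m|^2$. By \eqref{R}, the $\tau$-smallness of $u$, and \eqref{size}, we obtain
\[
\Big|\frac d{dt}\beta_\tau(u)\Big|
\le\dl^{-2}\Big(2\|\Pi u\|_{-\frac12,\tau}\|m\|_{\frac12,\tau}+\tfrac12\|m\|_{\frac12,\tau}^2\Big)
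\le6\dl^{-2}\|\Pi u\|_{-\frac12,\tau}^2
\le9\dl^{-2}\beta_\tau(u).
\]
Gronwall's inequality and \eqref{size} now yield
\begin{align}
\|\Pi u(t)\|_{-\frac12,\tau}^2\le3e^{9t/\dl^2}\|\Pi u_0\|_{-\frac12,\tau}^2\qquad\text{for all }\tau\ge\kk .
\label{half}
\end{align}
By scaling,
\[
\int_\kk^\infty\frac{(\tau-\kk)^{2s}}{|\xi|+\tau}\,d\tau=(|\xi|+\kk)^{2s}\int_0^\infty\frac{\lambda^{2s}}{1+\lambda}\,d\lambda ,
\]
and the last integral is finite because $-1<2s<0$. Integrating \eqref{half} against $(\tau-\kk)^{2s}d\tau$ therefore gives
\[
\|\Pi u(t)\|_{s,\kk}^2\le3e^{9t/\dl^2}\|\Pi u_0\|_{s,\kk}^2 .
\]
Since $u$ is real-valued, $\|\Pi u\|_{s,\kk}^2\le\|u\|_{s,\kk}^2\le2\|\Pi u\|_{s,\kk}^2$, and the lemma follows.
\end{proof}

\section{Ill-posedness}

\subsection{Traveling waves on the line and the circle}

For $b>\dl$, define $U_b$ on $\M$ by
\[
\ft{U_b}=-2\pi\phi_b,\qquad\text{where}\quad
\phi_b(\xi)=\frac{\sinh(\dl\xi)}{\sinh(b\xi)},\quad\phi_b(0)=\frac\dl b .
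\]
The function $\phi_b$ is even, takes values in $(0,1)$, and is $O(e^{-(b-\dl)|\xi|})$. In particular, $U_b$ is real-valued and belongs to $H^\infty(\M)$.

\begin{lemma}\label{LEM:wave}
There is a continuous function $c:(\dl,\infty)\to\R$, with $c(b)\to\infty$ as $b\downarrow\dl$, such that $U_b(x-c(b)t)$ solves ILW.
\end{lemma}

\begin{proof}
Write $\phi=\phi_b$. On the Fourier side, $U_b(x-ct)$ solves ILW exactly when
\begin{align}
(\phi*\phi)(\xi)=\big(\xi\coth(\dl\xi)-\dl^{-1}+c\big)\phi(\xi)\qquad\text{for all }\xi\in\ft\M\setminus\{0\}.
\label{conv}
\end{align}
By evenness, we may assume that $\xi>0$. Let $g(\eta)=e^{-b|\eta|}\phi(\eta)$. For every $\eta$, including $\eta=0$,
\[
\phi(\eta)\sinh(b\eta)=\sinh(\dl\eta)
\qquad\text{and}\qquad
\phi(\eta)\cosh(b\eta)=g(\eta)+\sgn(\eta)\sinh(\dl\eta).
\]
With $\zeta=\xi-\eta$, the addition formula for $\sinh(b\eta+b\zeta)$ thus gives
\begin{align}
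\begin{split}
\sinh(b\xi)\,\phi(\eta)\phi(\zeta)
&=g(\eta)\sinh(\dl\zeta)+g(\zeta)\sinh(\dl\eta)\\
&\quad+(\sgn\eta+\sgn\zeta)\sinh(\dl\eta)\sinh(\dl\zeta).
\end{split}
\label{add}
\end{align}
We integrate this identity in $\eta$. The first two terms on the right are integrable because $b>\dl$, and they have the same integral. Since $g$ is even, together they contribute $I(b)\sinh(\dl\xi)$, where
\[
I(b)=2\int\phi_b(\eta)e^{-b|\eta|}\cosh(\dl\eta)\,d\eta .
\]
The last term in \eqref{add} vanishes unless $0\le\eta<\xi$, and it contributes
\[
\int_{0\le\eta<\xi}\big[\cosh(\dl\xi)-\cosh(\dl(\xi-2\eta))\big]d\eta=\xi\cosh(\dl\xi)-\gamma\sinh(\dl\xi).
\]
Here $\gamma=\dl^{-1}$ on the line. On the circle $\gamma=2\pi\coth(2\pi\dl)$, by the geometric sum
\[
\sum_{k=0}^{n-1}\cosh(a(n-2k))=\coth(a)\sinh(an)
\]
with $a=2\pi\dl$ and $\xi=2\pi n$. Dividing by $\sinh(b\xi)$, we obtain \eqref{conv} with
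\[
c(b)=\dl^{-1}-\gamma+I(b).
\]

The function $I$ is continuous by dominated convergence. As $b\downarrow\dl$, the positive function $2\phi_b(\eta)e^{-b|\eta|}\cosh(\dl\eta)$ tends pointwise to $1+e^{-2\dl|\eta|}$. Hence $I(b)\to\infty$ by Fatou's lemma.
\end{proof}

\subsection{Proof of Theorem \ref{THM:1}\,(ii)}

Let $k_b=0$ if $X=H^s(\M)$, and let $k_b=\alpha+2\pi\dl/b$ if $X=H^s_\alpha(\T)$. Then $V_b=U_b+k_b$ belongs to $X$. Since $\dx(V_b^2)=\dx(U_b^2)+2k_bU_b'$, Lemma~\ref{LEM:wave} shows that
\begin{align}
V_b(x-\sigma(b)t),\qquad\text{where }\sigma(b)=c(b)-2k_b,
\label{V}
\end{align}
is a smooth solution of ILW.

As $b\downarrow\dl$, we have $\phi_b\to1$ pointwise and boundedly, and $k_b$ tends to a constant $k$. Since $(1+\xi^2)^s$ is integrable for $s<-\frac12$, dominated convergence gives
\[
V_b\longrightarrow V=k-2\pi\Dirac\qquad\text{in }X .
\]

Fix $t\ne0$. The speed $\sigma$ is continuous on $(\dl,2\dl]$ and tends to $\infty$ as $b\downarrow\dl$. For large $n$, we can therefore choose $b_n,\widetilde b_n\in(\dl,2\dl]$ with
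\[
\sigma(b_n)=n\qquad\text{and}\qquad\sigma(\widetilde b_n)=n+\frac1{2t},
\]
and both sequences tend to $\dl$. Let $u_n$ and $\widetilde u_n$ be the corresponding solutions \eqref{V}. Their initial data converge to $V$. On the other hand, by translation invariance of the norm,
\[
\|u_n(t)-\widetilde u_n(t)\|_{H^s}
=\big\|V_{b_n}-V_{\widetilde b_n}(\cdot-\tfrac12)\big\|_{H^s}
\longrightarrow2\pi\big\|\Dirac-\Dirac(\cdot-\tfrac12)\big\|_{H^s}>0 .
\]
This proves Theorem~\ref{THM:1}\,(ii). \qed

\end{document}
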